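\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\sconst}{\mathsf{s}}
\newcommand{\one}{\mathbf 1}

\title[A short proof that Gao's equality fails]
{A short proof that $\sconst(G)=\eta(G)+\exp(G)-1$ fails for $G=C_2^7\oplus C_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a finite abelian group $G$, let $\sconst(G)$ and $\eta(G)$ be the least
lengths that force a sequence over $G$ to have a nonempty zero-sum subsequence
of length exactly $\exp(G)$ and at most $\exp(G)$, respectively. Gao
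conjectured in 2003 that
\[
 \sconst(G)=\eta(G)+\exp(G)-1.
\]
Wang and Zeng recently showed that $C_2^7\oplus C_6$ is a counterexample.
We give a much shorter proof of their theorem, based on one weighted packing
inequality for three-term sums.
\end{abstract}
\maketitle

\section{Introduction}

Consider a finite abelian group $G$ of exponent $n$. Call a zero-sum sequence
over $G$ \emph{short} when it has between $1$ and $n$ terms. We write $\eta(G)$
for the least length that guarantees a short zero-sum subsequence, and
$\sconst(G)$ for the least length that guarantees a zero-sum subsequence with
exactly $n$ terms. Background on both constants is given in
\cite[Section~6]{GG06}.

Appending $n-1$ zeros to a sequence without short zero-sum subsequences shows
that
\begin{equation}\label{eq:gao}
 \sconst(G)\ge\eta(G)+n-1.
\end{equation}
For cyclic groups the two sides agree, by the theorem of Erd\H{o}s, Ginzburg
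and Ziv~\cite{EGZ61}, and Gao \cite[Conjecture~2.3]{Gao03} proposed that they
agree for every $G$. This is true in rank at most two
\cite[Theorem~6.3]{GG06}, in exponent at most four \cite[Theorem~2.5]{Gao03},
and for some families of rank three~\cite{GS19}. Wang and Zeng~\cite{WZ26}
disproved the conjecture by establishing the following bounds.

\begin{theorem}[Wang and Zeng]\label{thm:main}
The group $G_\ast=C_2^7\oplus C_6$ satisfies $\sconst(G_\ast)\ge33$ and
$\eta(G_\ast)\le27$. Hence $\sconst(G_\ast)>\eta(G_\ast)+\exp(G_\ast)-1$.
\end{theorem}

The difficulty lies in the upper bound. Its proof in \cite{WZ26} uses the
Pless--Sloane classification of self-orthogonal codes generated in weight four,
the Davydov--Tombak classification of large sum-free sets, and a long case
analysis modulo three-dimensional subspaces. The proof below needs none of
these. Its only quoted input is Lemma~\ref{lem:small}, on binary spaces of
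dimension at most six.

We keep the starting point of \cite{WZ26}: sort the terms into three classes by
their $C_3$-coordinate, and pack sums of at most three terms into $\F_2^8$.
Adjoining a zero term, passing to the sumset of two classes, and the three
critical sizes in Proposition~\ref{prop:sizes} also appear there, in the proof
of assertion~(R). Two changes shorten the argument. First, a signed weight
function replaces the set of three-term sums of a class, so a second-moment
identity replaces the classification and the overlap estimates. Second, we
pack the sumset of all three classes. This leaves enough room to treat
sequences with and without repeated terms by the same inequality.

\section{Notation and preliminaries}

Throughout, $V=\F_2^8$. For a sequence $X$ over $V$, we denote its sum by
$\sigma(X)$ and the set of sums of its $k$-term subsequences by $\Sigma_k(X)$.
Sequences without repeated terms are called \emph{squarefree} and are treated
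as sets. In a sumset $X+Y$, an intersection or an inclusion, a sequence stands
for the set of its values. Thus $X+X=\{0\}\cup\Sigma_2(X)$ for nonempty $X$.
A \emph{pair} is a two-element set, and a \emph{triple} is a three-element set.
Different pairs with the same sum are disjoint.

We write $\one_X$ for the indicator function of $X$. For $f,h\colon V\to\R$, put
\[
 \langle f,h\rangle=\sum_{v\in V}f(v)h(v),\qquad
 \mu(f)=\sum_{v\in V}\bigl(2f(v)-f(v)^2\bigr).
\]
Then $\mu(\one_X)=|X|$ and $\mu(f+h)=\mu(f)+\mu(h)-2\langle f,h\rangle$.
Also $\mu(f)\le256$, because $2t-t^2\le1$. Therefore
\begin{equation}\label{eq:mu}
 \mu(f_1)+\dots+\mu(f_k)\le256
 \quad\text{if }\langle f_i,f_j\rangle\le0\text{ for all }i\ne j.
\end{equation}

The next lemma is a special case of results of Sidorenko
\cite[Theorems~5.9 and~5.10]{Sid20}, which build on \cite{EFIN87}. We may state
it for affine spaces, since translation does not change six-term sums.

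\begin{lemma}\label{lem:small}
Let $X$ be a sequence in a $d$-dimensional affine subspace of $V$, with
$0\notin\Sigma_6(X)$. Then $X$ has at most $d+5$ terms if $d\le5$, and at most
$12$ terms if $d=6$.
\end{lemma}

We also use an easy and well-known case of vertex isoperimetry in the cube;
compare \cite{KW84}.

\begin{lemma}\label{lem:cube}
If $X\subset V$ consists of $n$ affinely independent points and $Y\subset V$
has $j\ge1$ points, then $|X+Y|\ge g(n,j):=nj-\binom{j+1}2+1$.
\end{lemma}
\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Take $x\in X$ and an affine
function $\lambda\colon V\to\F_2$ that is $1$ at $x$ and $0$ on
$X'=X\setminus\{x\}$. If $\lambda$ is constant on $Y$, then $x+Y$ misses
$X'+Y$, so $|X+Y|\ge g(n-1,j)+j=g(n,j)$. Otherwise $\lambda$ splits $Y$ into
parts of sizes $j_0,j_1\ge1$ whose sumsets with $X'$ are disjoint. Then
\[
 |X+Y|\ge g(n-1,j_0)+g(n-1,j_1)=g(n,j)+(j_0-1)(j_1-1).\qedhere
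\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The first subsection proves the lower bound and restates the upper bound as a
problem in $V$. The second gives the packing inequality and a first
application. The third applies it again and excludes the three cases that
survive.

\subsection{The lower bound and the forbidden relations}

The construction is that of \cite{WZ26}, applied to the sixteen-point
configuration called $e_8\oplus e_8$ there.

\begin{lemma}\label{lem:lower}
We have $\sconst(G_\ast)\ge33$.
\end{lemma}
\begin{proof}
Let $X\subset\F_2^3\oplus\F_2^3\oplus\F_2$ consist of the eight points
$(v,0,0)$ and the eight points $(0,v,1)$. A zero-sum subset of $X$ of even size
meets each half in a zero-sum subset of even size. In $\F_2^3$ such a subset
has size $0$, $4$ or $8$, so $0\notin\Sigma_6(X)$. Now consider the $32$
elements of $X\times\{0,1\}\subset\F_2^7\oplus C_6$. Six of them with sum zero
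would all have the same $C_6$-coordinate, and would give $0\in\Sigma_6(X)$.
\end{proof}

From now on, assume for a contradiction that a sequence of length $27$ over
$G_\ast\cong V\oplus C_3$ has no short zero-sum subsequence. Append one zero
term. Let $U,B,C$ be the sequences of $V$-coordinates of the terms with
$C_3$-coordinate $0,1,-1$, respectively. Their lengths $u,b,c$ satisfy
\[
 u+b+c=28,\qquad u\ge1.
\]
Suppose we select two, four or six terms from $U,B,C$, the numbers taken from
$B$ and from $C$ being congruent modulo $3$. Then their sum is nonzero, since
otherwise we would obtain a short zero-sum subsequence by discarding the
appended term if it was selected. This gives the following conditions.
\begin{enumerate}
\item[(F1)] $U$ has no zero-sum subsequence of length $2$, $4$ or $6$.
\item[(F2)] $0\notin\Sigma_6(B)$ and $0\notin\Sigma_6(C)$.
\item[(F3)] The sets $U+U+U$, $\Sigma_3(B)$, $\Sigma_3(C)$ are pairwise
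 disjoint, and $U+U+U$ misses $U+B+C$. In particular $B\cap C=\varnothing$.
\item[(F4)] $\Sigma_4(B)$ misses $U+C$, and $\Sigma_4(C)$ misses $U+B$.
\item[(F5)] $\Sigma_2(B)+\Sigma_2(C)$ misses $U+U$, which contains $0$.
\end{enumerate}
These conditions are symmetric in $B$ and $C$, and they survive a common
translation of $U,B,C$. By (F1), $U$ is squarefree, its pairs have distinct
sums, any seven or fewer of its points are affinely independent, and
\[
 |U+U+U|=\phi(u):=u+\binom u3 .
\]
As $\phi(13)>256$, we have $u\le12$.

\subsection{Weighted three-term sums}

Define
\[
 M(n)=\frac{n(n-2)(n-4)}{24},\qquad F(n)=\max\{0,\,M(n)-3\}.
\]

\begin{lemma}\label{lem:weight}
Let $X\subset V$ have $n$ points, with $0\notin\Sigma_6(X)$. There is a function
$f_X\colon V\to\R$, positive only on $\Sigma_3(X)$ and negative only on $X$,
such that
\[
 \mu(f_X)\ge F(n),\qquad
 \langle f_X,\one_{e+X}\rangle\le0\quad\text{for all }e\notin\Sigma_4(X).
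\]
\end{lemma}
\begin{proof}
For $n\le6$ take $f_X=0$. For $n\ge7$, let $\rho(v)$ count the triples in $X$
with sum $v$, and put
\[
 f_X=\frac14\,\rho-\frac{n-2}8\,\one_X .
\]
Suppose that $e\notin\Sigma_4(X)$ is the sum of exactly $r$ pairs in $X$.
For $x\in X$, a triple with sum $e+x$ must contain $x$. Hence
$\langle\rho,\one_{e+X}\rangle=(n-2)r$, while
$\langle\one_X,\one_{e+X}\rangle\ge2r$. This gives the second inequality.

Different triples with the same sum share exactly one point, because their
symmetric difference cannot have size two or six. Also, a triple with sum
$x\in X$ avoids $x$. So if $X$ has $N$ zero-sum subsets of size four, then
\[
 \sum_v\rho(v)=\binom n3,\qquad \langle\rho,\one_X\rangle=4N,\qquad
 \langle\rho,\rho\rangle=\binom n3+6(n-4)N.
\]
Expanding, we find $\sum_vf_X(v)=M(n)$ and
$\langle f_X,f_X\rangle=M(n)+\delta$, where
\[
 \delta=\frac{n-8}8\Bigl(N-\frac{n(n-2)}8\Bigr).
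\]
Thus $\mu(f_X)=M(n)-\delta$, and we must show that $\delta\le3$.

We bound $N$ by a small case of Deza's sunflower theorem~\cite{Deza74}.
Consider the triples with a given sum $x\in X$. If they have a common point,
there are at most $(n-2)/2$ of them. If not, each point lies in at most three
of them, since the triples through it meet a triple avoiding it in distinct
points. All of them meet a fixed one, so there are at most $1+3\cdot2=7$.
Therefore $4N\le n\max\{7,(n-2)/2\}$.

For $n\ge16$ this gives $\delta\le0$. For $8\le n\le15$ it gives
$\delta\le n(n-8)(16-n)/64$, which is at most $3$ unless $n=13$. For $n=13$
we use $N\le22$, and for $n=7$ we use $N\ge0$; both give $\delta<3$.
\end{proof}

\begin{lemma}[Packing inequality]\label{lem:pack}
Suppose that $C$ is squarefree. Let $f\colon V\to\R$ be positive only on
$\Sigma_3(B)$ and negative only on $B$. Let $h$ be a nonnegative linear
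combination of the functions $\one_{t+C}$, $t\in U+B$. If
$\langle f,h\rangle\le0$, then
\[
 \phi(u)+\mu(f)+F(c)+\mu(h)\le256.
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:mu} to $\one_{U+U+U}$, $f$, $f_C$ and $h$. We have
$\langle f_C,h\rangle\le0$ by (F4) and Lemma~\ref{lem:weight}, and
$\langle f,h\rangle\le0$ by assumption. The other four products are
nonpositive at every point, by (F3).
\end{proof}

\begin{proposition}\label{prop:reduce}
After interchanging $B$ and $C$ if necessary, we have
\begin{equation}\label{eq:direct}
 \Sigma_2(C)\cap(U+U)=\varnothing,
\end{equation}
so that $C$ is squarefree, and one of the following holds:
\begin{enumerate}
\item[(I)] $B$ has a repeated term;
\item[(II)] $B$ is squarefree, $b\ge u\ge3$, and $\Sigma_2(B)$ misses $U+C$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $B$ has a repeated term, then $0\in\Sigma_2(B)$, and (F5) gives
\eqref{eq:direct}. By symmetry we may assume that $B$ and $C$ are both
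squarefree. Then $|B+C|=bc$ by (F5). For $a\in U$ put $h_a=\one_{a+B+C}$.

\emph{Step 1: an upper bound for $\mu(h)$.}
Let $\kappa=1$ if $u\le2$, let $\kappa=15/13$ if $u=3$, and let $\kappa=8/5$ if
$u\ge4$. We claim that every nonnegative combination $h$ of the $h_a$ satisfies
\begin{equation}\label{eq:kappa}
 \mu(h)<\kappa bc.
\end{equation}
Since $h_a=\sum_{y\in B}\one_{a+y+C}=\sum_{z\in C}\one_{a+z+B}$,
condition (F4) and Lemma~\ref{lem:weight} allow us to apply
Lemma~\ref{lem:pack} with $f=f_B$. If \eqref{eq:kappa} failed, then with
$m=b+c=28-u$ we would get
\[
 262\ge\phi(u)+M(b)+M(c)+\kappa bc
 =\phi(u)+M(m)+\Bigl(\kappa-\frac{m-4}8\Bigr)bc.
\]
The right side is an affine function of $bc\in[0,m^2/4]$. Its values at the
endpoints, rounded down, are
\[
\begin{array}{c|*{12}{c}}
u&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
bc=0&647&574&507&448&397&356&324&304&294&298&314&344\\
bc=m^2/4&306&278&277&318&294&277&266&264&270&285&312&350
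\end{array}
\]
All exceed $262$, which proves \eqref{eq:kappa}. Taking $h=h_a$ shows that
$u\ge3$ and $bc>0$. Lemma~\ref{lem:pack} with $f=h=0$ also gives $c\le20$.

\emph{Step 2: the pair sums of $U$.}
Let $a\ne a'$ lie in $U$. By (F5), an equation $a+y+z=a'+y'+z'$ with
$y,y'\in B$ and $z,z'\in C$ forces $y=y'$ or $z=z'$. So if $a+a'$ lay in
neither $\Sigma_2(B)$ nor $\Sigma_2(C)$, we would have $\mu(h_a+h_{a'})=2bc$,
contrary to \eqref{eq:kappa}. Moreover, (F5) forbids $a+a'\in\Sigma_2(B)$
together with $a+a''\in\Sigma_2(C)$, for any $a''\in U$. Hence one of these two
sets contains all of $\Sigma_2(U)$ and the other misses it. We may assume that
$\Sigma_2(U)\subset\Sigma_2(B)$ and that \eqref{eq:direct} holds. Then
$\binom b2\ge\binom u2$, so $b\ge u$.

\emph{Step 3: $\Sigma_2(B)$ misses $U+C$.}
Suppose that $U+z$ meets $\Sigma_2(B)$ for some $z\in C$. For distinct
$a,a'\in U$, condition (F4) shows that
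\begin{equation}\label{eq:meet}
 \text{every pair in $B$ with sum $a+z$ meets every pair in $B$ with sum $a+a'$.}
\end{equation}
Pairs of the second kind always exist. Taking symmetric differences, we see
that $a+z\in\Sigma_2(B)$ for every $a\in U\setminus\{z\}$.

Let $r$ be the largest number of pairs in $B$ having a common sum
$a+a'\in\Sigma_2(U)$. Choose $a,a'$ attaining it, named so that $a\ne z$, and
a pair $P\subset B$ with sum $a+z$. The $r$ pairs are disjoint and all meet
$P$, so $r\le2$. If $r=2$, their union is a zero-sum set of size four
containing $P$, and the complement $P'$ of $P$ in it also has sum $a+z$.
By \eqref{eq:meet}, all sums $a+a''$ with $a''\in U\setminus\{a\}$ then lie in
the two-element set $P+P'$, so $u=3$.

Now let $h=\sum_{a\in U}h_a$. By Step~2,
$\langle h_a,h_{a'}\rangle\le2rc$ for all $a\ne a'$. Therefore
\[
 \max_{\lambda\ge0}\mu(\lambda h)=\frac{(ubc)^2}{\langle h,h\rangle}
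 \ge\frac{ub}{b+2r(u-1)}\cdot bc.
\]
If $u\ge4$, then $r=1$ and $b\ge u$, so the last fraction is at least
$u^2/(3u-2)\ge8/5$. If $u=3$, then $r\le2$ and $b=25-c\ge5$, so it is at least
$15/13$. Both contradict \eqref{eq:kappa}.
\end{proof}

\subsection{The three critical cases}

Fix $B,C$ as in Proposition~\ref{prop:reduce}, and put
\[
 T=U+B,\qquad w=b-4,\qquad\text{so that}\quad u+w+c=24.
\]
In case (I), delete two equal terms from $B$, and let $W$ be the set of values
of the remaining terms. By (F2), equal terms cannot be deleted two at a time
three times in succession, so $|W|\ge w$. Restoring the two deleted terms shows
that
\begin{equation}\label{eq:W}
 W\subset\Sigma_3(B),\qquad \Sigma_2(W)\subset\Sigma_4(B),\qquad
 0\notin\Sigma_4(W)\cup\Sigma_6(W).
\end{equation}
In particular the pairs in $W$ have distinct sums, and so do the triples.

\begin{proposition}\label{prop:sizes}
We have $u=w\in\{3,4,5\}$, and $|T|\le4,8,11$, respectively.
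\end{proposition}
\begin{proof}
Let $f=\one_{\Sigma_3(W)}$ in case (I), and $f=f_B$ in case (II). Then $f\le0$
on $T+C$. Indeed, otherwise some element of $U+C$ would lie in
$\Sigma_4(B)\cup\Sigma_2(W)$ in case (I), or in $\Sigma_4(B)\cup\Sigma_2(B)$ in
case (II). This is excluded by (F4), \eqref{eq:W} and (II). Also
$|T+C|=c|T|$, by (F5) and \eqref{eq:direct}. So Lemma~\ref{lem:pack} applies to
$h=\one_{T+C}=\sum_{t\in T}\one_{t+C}$, and gives
\begin{equation}\label{eq:main}
 \phi(u)+\mu(f)+F(c)+c|T|\le256.
\end{equation}

\emph{Step 1: $u,w\ge2$.}
If $w\le1$, put $j=u$. If $w\ge2$ and $u=1$, then we are in case (I), and we
put $j=w$. Either way $|T|\ge j$ and $c\ge23-j$, and the left side of
\eqref{eq:main} is at least
\[
 1+\binom j3+M(23-j)-3+j(23-j).
\]
This polynomial is convex for $j\ge0$, and its values at $j=6,7,8$ are
$258\frac18$, $257$ and $263\frac38$. It is therefore at least $257$ at all
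positive integers, a contradiction.

\emph{Step 2: upper bounds for $|T|$.}
Since $\binom w3-M(w+4)=w^2(w-6)/8\ge-4$, we have $\mu(f)\ge F(b)-1$ in both
cases. Hence $c|T|\le257-\ell(c)$, where $\ell(c)$ is the minimum of
$\lceil\phi(u')+F(b')+F(c)\rceil$ over integers $u'\ge2$, $b'\ge6$ with
$u'+b'=28-c$. The functions $\phi$ and $F$ are convex in this range, so a
minimizer can be checked against its two neighbours. We find $\ell(c)\ge258$
for $c\le1$, which is impossible. For the other values of $c$, the table lists
a minimizer $u'$ and the resulting bound.
\[
\small\setlength{\arraycolsep}{2.6pt}
\begin{array}{c|*{19}{c}}
c&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\\hline
u'&9&8&8&8&7&7&7&6&6&6&5&5&4&4&4&3&3&2&2\\
\ell(c)&229&200&173&151&129&111&98&87&80&78&78&83&92&105&122&145&171&203&239\\
|T|\le&14&19&21&21&21&20&19&18&17&16&14&13&11&10&8&6&4&2&0
\end{array}
\]
Write $p=\max\{u,w\}$ and $q=\min\{u,w\}$. As $p+q=24-c$, the table implies
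\begin{equation}\label{eq:upper}
 |T|\le\min\{2p+2q-8,\ p+q+3,\ 21\}.
\end{equation}

\emph{Step 3: lower bounds for $|T|$.}
Two different translates of $U$ share at most two points, so $|T|\ge2u-2$.
In case (I), the same argument for $W$ gives $|T|\ge2w-2$. In case (II), take a
triple in $U$; its three pair sums add up to zero. If each were the sum of at
least five pairs in $B$, we could greedily choose three disjoint pairs
violating (F2). So two translates $a+B$, $a'+B$ share at most eight points, and
$|T|\ge2b-8=2w$. Thus $|T|\ge2p-2$ in both cases, and \eqref{eq:upper} yields
$q\ge3$ and $p\le q+5$.

The set $U$ contains $\min\{u,7\}$ affinely independent points. By
Lemma~\ref{lem:small}, $B$ contains $\min\{w,7\}$ affinely independent points.
If $p\ge7$, Lemma~\ref{lem:cube} therefore gives $|T|\ge g(7,\min\{q,6\})$.
This equals $16,19,21$ for $q=3,4,5$ and $22$ for $q\ge6$, whereas
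\eqref{eq:upper} gives $|T|\le\min\{2q+8,21\}$. So $p\le6$ and
$|T|\ge g(p,q)$. Now
\[
 g(p,q)-(2p+2q-8)=(p-q)(q-2)+\tfrac12(q-3)(q-6)
\]
is positive when $p>q\ge3$, and $g(6,6)=16>6+6+3$. Hence $p=q\in\{3,4,5\}$.
Then $c=18,16,14$, and the table gives the stated bounds for $|T|$.
\end{proof}

\begin{lemma}\label{lem:triangle}
There are a triple $\Delta\subset U$ and a vector $t\in V$ such that
$t+\Delta\subset B$ and the affine plane spanned by $t+\Delta$ lies in
$\Sigma_3(B)$.
\end{lemma}
\begin{proof}
In case (II), take any triple $\Delta\subset U$. A coset of the plane
$\Delta+\Delta$ containing one, two or three points of $B$ contributes three,
four or four points to $\Delta+B$, respectively. By
Proposition~\ref{prop:sizes} we have $|T|<4b/3$, so some coset lies entirely in
$B$. It contains a translate of $\Delta$, and each of its points is the sum of
the other three.

In case (I), choose $W'\subset W$ with $|W'|=u$. By \eqref{eq:W}, it suffices
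to find an element $t$ with three representations in $U+W'$. Suppose there is
none. Then $u^2\le2|T|$, so $u=4$ and $U+W'$ has eight elements, each
represented twice. An equality $a+y=a'+y'$ means that $a+a'=y+y'$, and each
common pair sum of $U$ and $W'$ accounts for two such equalities. So there are
four common pair sums. They label four edges of a graph on $U$ and four edges
of a graph on $W'$. Of the six ways to choose two labels, at most two give
disjoint edges in each graph. Hence some labels $d,d'$ give adjacent edges in
both graphs, say $\{a,a+d,a+d'\}\subset U$ and $\{y,y+d,y+d'\}\subset W'$.
Then $a+y$ has three representations after all.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Take $\Delta$ and $t$ from Lemma~\ref{lem:triangle}. After a common translation
of $U,B,C$ we may assume that $0\in\Delta$. The two-dimensional subspace
$H=\Delta+\Delta$ then lies in both $U+U$ and $U+U+U$, while $t+H$ lies in both
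$U+B$ and $\Sigma_3(B)$. By (F3) we have $t\notin H$, so $K=H\cup(t+H)$ is a
three-dimensional subspace. Conditions \eqref{eq:direct}, (F3) and (F4) give
\begin{equation}\label{eq:HK}
 \Sigma_2(C)\cap H=\varnothing,\qquad
 \Sigma_3(C)\cap K=\varnothing,\qquad
 \bigl(C\cup\Sigma_4(C)\bigr)\cap(t+H)=\varnothing.
\end{equation}
In particular $|C\cap K|\le1$. Since $c\ge14$, there is a set
$X\subset C\setminus K$ of thirteen points.

Let $D$ be the image of $X$ in $V/K\cong\F_2^5$. By \eqref{eq:HK}, $D$ misses
$D+D$. Each point of $D$ has either one preimage in $X$, or two preimages whose
sum lies in $t+H$. Split $D=D_1\cup D_2$ accordingly, with $|D_2|=j$ and
$|D_1|=13-2j$. No zero-sum subset of $D$ of size four meets $D_2$, since it
would have a lift with sum in $t+H$.

If $j\ge4$, then $D_2$ and $7-j\le3$ points of $D_1$ form seven vectors in
$\F_2^5$ with no nonzero linear relation of weight at most four. They have two
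independent relations. These and their sum have total weight at least $15$,
but use each of the seven vectors at most twice, a contradiction.

If $1\le j\le3$, fix $d_0\in D_1$. The set $D$ and the translates $d+D_1$,
for $d\in D_2\cup\{d_0\}$, are pairwise disjoint. Together they have
$13-j+(j+1)(13-2j)\ge34$ points, which is too many for $\F_2^5$.

So $j=0$, and $|D+D|\le32-13=19$. Let $Y$ be the image of $X$ in $V/H$.
The difference of two elements of $X+X$ lies in
$\{0\}\cup\Sigma_2(X)\cup\Sigma_4(X)$, which now misses $t+H$. Hence
$|Y+Y|=|D+D|\le19$. We conclude with Freiman's argument for doubling
below~$3/2$ \cite{Fre73}. For $s=y+y'\in Y+Y$,
\[
 |Y\cap(s+Y)|=|(y+Y)\cap(y'+Y)|\ge26-19>\tfrac12|Y|.
\]
So $s+Y$ meets $s'+Y$ for all $s,s'\in Y+Y$, which means that $s+s'\in Y+Y$.
Thus $Y+Y$ is a subspace, of dimension at most four. The thirteen points of $X$
therefore lie in an affine subspace of dimension six, contrary to (F2) and
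Lemma~\ref{lem:small}.

This contradiction shows that $\eta(G_\ast)\le27$. With Lemma~\ref{lem:lower},
we obtain
\[
 \sconst(G_\ast)\ge33>27+6-1\ge\eta(G_\ast)+\exp(G_\ast)-1.\qedhere
\]
\end{proof}

\end{document}
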